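# Toeplitz operators with monotone matrix symbols and Green winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a continuous measure $\mu$ on the real line, we find a necessary and sufficient condition for all Toeplitz operators with symbols $e^{i\psi}$, $d\psi\asymp d\mu$, to be semi-Fredholm. It involves mean winding numbers whose weights are Green functions of slit planes. The same condition governs monotone unitary matrix symbols and Hardy spaces with Muckenhoupt weights. For one-sided doubling measures, in particular for convex and concave arguments, we obtain a criterion for an individual operator. These results address both parts of a problem posed by Yakubovich.

## 1. Introduction and main result

Let $\mathbb C_\pm$ be the open upper and lower half-planes and $P_\pm$ the Riesz projections on $\mathbb R$. If $1<q<\infty$ and $w$ is a Muckenhoupt $A_q$ weight, these projections are bounded on the space $L^q_r(w)$ of $\mathbb C^r$-valued functions. We put $H^q_r(w)=P_+L^q_r(w)$ and omit $w$ when $w=1$.

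A bounded $r\times r$ matrix function $G$ defines the Toeplitz operator
$$T_Gf=P_+(Gf),\qquad f\in H^q_r(w).$$
The class $\Phi_+$ consists of operators with closed range and finite-dimensional kernel. On $H^2_r$, being bounded below is the same as being left invertible. All results below have counterparts for $\Phi_-$, obtained by taking adjoints.

Our starting point is the following necessary condition.

**Theorem A** (Yakubovich [Y]). *If $G$ is bounded and continuous on $\mathbb R$ and $T_G\in\Phi_+(H^2_r)$, then $\arg\det G$ is the sum of a BMO function and a continuous increasing function.*

The converse is false. Problem 2 of [Y] asks which additional conditions on an unbounded increasing argument guarantee that $T_G\in\Phi_+$, and what can be said for $r>1$.

Monotonicity alone says very little. Every unimodular function is an a.e. limit of symbols with smooth increasing arguments: approximate it by a step function, add suitable multiples of $2\pi$ to the steps, and smooth them. We therefore ask which conditions on the *size* of the increments of the argument are sufficient. This question has a complete answer.

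Throughout, $\mu$ is a locally finite positive measure on $\mathbb R$ without atoms, and $\mu(\mathbb R)=\infty$.

**Definition.** A continuous unitary-valued matrix function $U$ of locally bounded variation *has rate* $\mu$ if $dU=iU\,dA$, where $A$ is Hermitian and
$$c_0\,\mathbf 1\,d\mu\le dA\le C_0\,\mathbf 1\,d\mu$$
for some $c_0,C_0>0$. For $r=1$ this means that $U=e^{i\psi}$ and $c_0\,d\mu\le d\psi\le C_0\,d\mu$.

Call a set $E$ *$\delta$-heavy* if it is a finite union of compact intervals, each of $\mu$-measure at least $\delta$. Let $I$ be an open interval with centre $x_I$, and suppose $|E|<|I|$. Put
$$\Omega=\mathbb C\setminus\big(E\cup(\mathbb R\setminus I)\big),\qquad z_I=x_I+i|I|.$$
Let $g_\Omega$ be the Green function of $\Omega$, with singularity $-\log|z-\zeta|$, extended by zero to $\partial\Omega$. Denote by $\omega(I,E)$ the harmonic measure of $E$ in $\Omega$ at $z_I$. The *Green winding number* is
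$$W(I,E)=\int_I g_\Omega(x,z_I)\,d\mu(x).$$
If $d\mu=d\psi$, then $W(I,E)=\int\eta\psi\,dx$ with $\eta=-\partial_xg_\Omega(\cdot,z_I)$. This $\eta$ belongs to the cone of weights used in [Y, §3] to define mean winding numbers.

We write $\Lambda Q$ for the interval concentric with $Q$ and $\Lambda$ times as long.

**Theorem 1.** *The following are equivalent.*

(a) *$T_U\in\Phi_+(H^2)$ for every scalar symbol $U$ of rate $\mu$.*

(b) *For all $r\ge1$, $1<q<\infty$ and $w\in A_q$, and every $r\times r$ symbol $U$ of rate $\mu$, the operator $T_U$ is bounded below on $H^q_r(w)$.*

(c) *The measure $\mu$ satisfies two conditions:*

(C1) *For each $\delta>0$ there is $\Lambda>1$ such that $\mu(Q)\ge\delta$ implies $\mu(\Lambda Q\setminus Q)\ge\delta$, for every interval $Q$.*

(C2) *For all $\delta,M>0$ there is $C$ such that*
$$W(I,E)\ \ge\ M\,\omega(I,E)\log\frac{|I|}{|E|}-C$$
*for every interval $I$ and every nonempty $\delta$-heavy set $E$ with $|E|<|I|$.*

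Condition (C1) prevents the symbol from looking like a jump at some scale. Condition (C2) prevents its winding from being hidden on a set of small length. The second obstruction can occur without the first, even for Lipschitz arguments of power growth.

Theorem 1 is proved in §2. In §3 we deduce a converse to Theorem A and give an explicit criterion for a single operator (Theorem 2). Some remaining questions are listed in §4.

Symbols with unbounded monotone argument, or whirls, go back to Govorov's work on the Riemann problem with infinite index [Go]. Sufficient conditions in the scalar case were found by Böttcher and Grudsky [BG] and by Dybin and Grudsky [DG, Theorem 5.10]. The book [DG] settles whirls with power, logarithmic and exponential asymptotics, and treats some matrix symbols. Counterexamples with increasing argument are known from [BG]; see also [BGS]. The jump mechanism behind (C1) is classical.

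For regular scalar phases, closely related results are the sampling theorems of Ortega-Cerdà and Seip [OS], Lyubarskii and Seip [LS], and Marzo, Nitzan and Olsen [MNO]. The corresponding theory of Toeplitz kernels is due to Makarov and Poltoratski [MP]; see the survey [HM]. We are not aware of an earlier necessary and sufficient condition for arbitrary rates, or of an earlier appearance of (C2).

The usual approach approximates the argument by that of an inner function. We instead estimate approximate solutions of the Riemann problem directly, so the matrix case requires no extra work. The use of limits of rescaled problems follows Beurling [Be]. The passage from local to global estimates adapts the sharp function method of Fefferman and Stein [FS], in the spirit of Caffarelli and Peral [CP]. Lemma 2 is a version of the familiar logarithmic subharmonicity of holomorphic sections of a negatively curved bundle.

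## 2. Proof of Theorem 1

We begin with notation and two standard facts.

Fix $1<p<2$ and put $d\nu=dx/(1+x^2)$. Let $\mathcal H^p$ be the class of $\mathbb C^r$-valued functions $f$, analytic in $\mathbb C\setminus\mathbb R$, such that $|f|^p$ has a harmonic majorant in each half-plane. The boundary values $f_\pm$ belong to $L^p(\nu)$. We call
$$h=Uf_+-f_-$$
the *defect* of $f$. If $f_+\in H^2_r$ and $f_-=P_-Uf_+$, then $h=T_Uf_+$.

The uncentred maximal operator is denoted by $\mathcal M$, and $\mathcal M_p\varphi=(\mathcal M|\varphi|^p)^{1/p}$. The mean of $\varphi$ over $Q$ is $\varphi_Q$.

A sequence of subharmonic functions in a plane domain, locally bounded above, either tends locally uniformly to $-\infty$ or has a subsequence converging to a subharmonic function in $L^s_{\rm loc}$ for all finite $s$ [Hö, §3.2]. Also, each $w\in A_q$ belongs to $A_{q/p}$ for $p$ close to $1$, and satisfies $w(S)\le C(|S|/|Q|)^a\,w(Q)$ for $S\subset Q$, with some $a>0$ [St, Chapter V].

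**Lemma 1.** *There is $\theta>0$ with the following property. If $U$ is unitary-valued and $\|U(x)-U(y)\|\le\theta$ on an interval $Q$, then each $f\in\mathcal H^p$ can be written as $f^0+f^1$, where $f^0$ has zero defect on $Q$ and*
$$\|f^1_\pm\|_{H^p(\mathbb C_\pm)}\le C\|h\|_{L^p(Q)}.$$

*Proof.* Let $U_0$ be a value of $U$ on $Q$. Put $\widehat U=U$ on $Q$ and $\widehat U=U_0$ elsewhere. The operator $U_0P_+-P_-$ has inverse $U_0^*P_+-P_-$ on $L^p_r$. Hence $\widehat UP_+-P_-$ has a uniformly bounded inverse if $\theta$ is small. Apply this inverse to $h1_Q$, call the result $\varphi$, and put $f^1_\pm=P_\pm\varphi$. ∎

**Lemma 2.** *Let $U$ have rate $\mu$ on an open set $O\subset\mathbb R$, and let $f\in\mathcal H^p$, $f\not\equiv0$, have zero defect on $O$. Then $\log|f|$ extends subharmonically across $O$, and $\Delta\log|f|\ge c_0\mu$ there.*

*Proof.* Suppose first that $U$ and $A$ are entire. By Morera's theorem, the functions $f|_{\mathbb C_+}$ and $U^{-1}f|_{\mathbb C_-}$ continue each other across $O$. The function $\frac12\log(|f|^2+t)$, $t>0$, is continuous across $O$ and subharmonic off $\mathbb R$. Since $f_-'=Uf_+'+iUA'f_+$, the jump of its $y$-derivative equals
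$$\frac{\operatorname{Im}\langle f_-',f_-\rangle-\operatorname{Im}\langle f_+',f_+\rangle}{|f_+|^2+t}=\frac{\langle A'f_+,f_+\rangle}{|f_+|^2+t}.$$
The zeros of $f_+$ are isolated, so the assertion follows as $t\to0$.

In general, take a small interval $Q\Subset O$. Convolve the restrictions of $dA$ and $\mu$ to $Q$ with Gaussians of shrinking width. This gives entire $A_k$ and measures $\mu_k\to\mu|_Q$ with $dA_k\ge c_0\mathbf 1\,d\mu_k$. Solve $U_k'=iU_kA_k'$ with the same value as $U$ at a point of $Q$.

After normalization, $A_k\to A$ uniformly on $Q$, with bounded variations. Integrating $d(UU_k^{-1})=iU\,d(A-A_k)\,U_k^{-1}$ by parts shows that $U_k\to U$ uniformly on $Q$. By Lemma 1 there are $f_k$ with zero $U_k$-defect on $Q$ and $f_k-f\to0$ in $H^p(\mathbb C_\pm)$.

In the disc with diameter $Q$, the functions $|f_k|^p$ are subharmonic and bounded in $L^1$, hence locally uniformly bounded. Compactness gives $\log|f_k|\to\log|f|$ in $L^1_{\rm loc}$, and the inequality passes to the limit. ∎

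In particular, $T_U$ is injective on $H^2_r$ whenever $U$ has rate $\mu$. Indeed, an element of the kernel gives a subharmonic function $|f|^2$ on $\mathbb C$ whose integrals over discs of radius $R$ are $O(R)$. Thus *$T_U\in\Phi_+(H^2_r)$ if and only if $T_U$ is bounded below.*

**Definition.** A *test sequence* consists of symbols $U_n$ of rates $\mu_n$, with common constants $c_0,C_0$, and functions $f_n\in\mathcal H^p$ such that $f_{n,\pm}$ are bounded in $L^p(\nu)$ and the defects $h_n$ tend to zero in $L^p(\nu)$.

We pass to subsequences freely. Thus we assume that $f_n\to f_\infty$ locally uniformly off $\mathbb R$, with weak convergence of boundary values. We also assume that $\mu_n([a,b])$ converges in $[0,\infty]$ for all rational $a<b$.

The sequence is *nondegenerate* if $f_\infty\not\equiv0$ in $\mathbb C_+$. Let $Z$ be the closed set of points all of whose neighbourhoods have $\mu_n$-measure tending to infinity. Outside $Z$, the measures converge vaguely to a locally finite measure $\mu_\infty$. A point is *regular* if it lies outside $Z$ and is not an atom of $\mu_\infty$.

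**Lemma 3.** *Consider a nondegenerate test sequence.*

(1) *On an open set $O$ of regular points, a subsequence of $U_n$ converges locally uniformly to a symbol $U_\infty$ of rate $\mu_\infty$, and $f_\infty$ has zero $U_\infty$-defect. Hence Lemma 2 applies to $f_\infty$.*

(2) *If all points are regular and the means of $|f_{n,\pm}|^p$ over $[-R,R]$ are bounded uniformly in $n$ and $R\ge1$, then a subsequence of $f_{n,+}$ converges to a constant in $L^1_{\rm loc}$.*

*Proof.* The functions $U_n$ and the normalized functions $A_n$ are locally equicontinuous on $O$, with locally bounded variations. This gives (1).

In case (2), $|f_\infty|^p$ is subharmonic in $\mathbb C$ and has bounded means over large discs centred at $0$. So $\log|f_\infty|$ is bounded above, hence constant. Lemma 2 gives $\mu_\infty=0$. Therefore $U_\infty$ is constant, and $f_{\infty,+}$ is constant by Liouville's theorem.

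On each bounded interval, the $U_\infty$-defect of $f_n$ tends to zero in $L^p$. By Lemma 1, $f_{n,+}$ differs by $o(1)$ in $L^p$ from a function that continues analytically across the interval. These continuations form a normal family, which gives strong convergence. ∎

The next lemma is the main step. In it, heavy sets and Green winding numbers refer to $\mu_n$.

**Lemma 4.** *Fix a nondegenerate test sequence, an interval $I$, and $0<\delta\le\theta/C_0$. There is $C_1$ such that, for every small $\varepsilon>0$ and all $n\ge n(\varepsilon)$, each $\delta$-heavy set $E'$ with $|E'|\le\varepsilon$ (possibly empty) lies in a $\delta$-heavy set $E$ satisfying*
$$|E|\le C_1\varepsilon,\qquad W(I,E)\le C_1\Big(1+\omega(I,E)\log\frac1\varepsilon\Big).\tag{2.1}$$

*Proof.* We may assume that $I=(-1,1)$. Choose $z_0$ with $|z_0-2i|\le1$ and $f_\infty(z_0)\ne0$. By Harnack's inequality in $\mathbb C_+$, we may replace $z_I$ by $z_0$. We omit the index $n$. Constants $C$ do not depend on $n$, $\varepsilon$ or $E'$.

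*Step 1. Construction of $E$.* Put $N=\lceil1/\varepsilon\rceil$, $\eta=\|h\|_{L^p(-3,3)}+1/n$, and
$$\Upsilon=\big(|f_+|^p+|f_-|^p+|h/\eta|^p+\log^-|f_+|\big)1_{[-3,3]}.$$
Since $|f(z_0)|$ is bounded below for large $n$, Jensen's inequality gives $\|\Upsilon\|_1\le C$. The open set $B=\{\mathcal M\Upsilon>N\}$ therefore has length at most $C\varepsilon$. Define
$$\rho(x)=\min\{s:\mu[x-s,x+s]\ge\delta\},\qquad \sigma(x)=\min\Big\{\tfrac14,\ \max\big(\rho(x),\operatorname{dist}(x,\mathbb R\setminus B)\big)\Big\}.$$
The function $\sigma$ is positive and $1$-Lipschitz.

Starting with $x_0=-2$, put $\sigma_k=\sigma(x_k)$ and $x_{k+1}=x_k+\sigma_k/100$, until the point $2$ is passed. Let $Q_k=[x_k-\sigma_k,x_k+\sigma_k]$, and let $D_k$ be the disc of radius $\sigma_k/10$ centred at $x_k$. These discs have bounded overlap. For small $\varepsilon$, every $Q_k$ contains a point outside $B$, so
$$\Upsilon_{Q_k}\le N.\tag{2.2}$$

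Call $k$ *light* if $\sigma_k\le\rho(x_k)$. Then $\mu(Q_k)\le\delta$, so Lemma 1 applies on $Q_k$. Call the other indices *bad*. For them, $\mu(Q_k)\ge\delta$ and the interior of $Q_k$ lies in $B$.

Choose also a residue class modulo $N$ over which $\sum\sigma_k\le500/N$, and call its indices *marked*. For small $\varepsilon$, marked indices have $\sigma_k<1/4$, and hence $\mu(Q_k)\ge\delta$.

Let $E$ be the union of $E'$ and all bad and marked intervals $Q_k$. It is $\delta$-heavy, and $|E|\le C\varepsilon$.

*Step 2. The Green function.* Put $V=g_\Omega(\cdot,z_0)$ and $V_k=V(x_k+i\sigma_k)$. We have $\Delta V=2\pi(\omega-\delta_{z_0})$, where the harmonic measure $\omega=\omega_++\omega_-$ is split according to the two sides of $\mathbb R$. For $z\in\mathbb C_+$,
$$V(z)-V(\bar z)=g_{\mathbb C_+}(z,z_0)\ge0.$$
As $V$ is positive and superharmonic in $\mathbb C_+$, Harnack's inequality bounds its means over $Q_k+iy$, $|y|<\sigma_k$, by $CV_k$. Subharmonicity near $\mathbb R$ and Harnack's inequality now give
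$$V\le CV_k\ \text{ on }2D_k,\qquad V_{k+1}\le CV_k.\tag{2.3}$$
If $Q_k\subset\partial\Omega$, odd reflection also gives
$$\frac{d\omega_-}{dx}\le\frac{d\omega_+}{dx}\asymp\frac{V_k}{\sigma_k}\quad\text{on }D_k\cap\mathbb R.\tag{2.4}$$
In particular, $V_k\le C\omega(D_k)$ for marked $k$ and for $k=0$. Every index is at most $N$ steps after one of these. Consequently,
$$\sum_kV_k\le C(N).\tag{2.5}$$

Take nonnegative $\chi_k\in C_c^\infty(D_k)$ with $|\nabla^j\chi_k|\le C\sigma_k^{-j}$ for $j\le2$, whose sum is at most $1$ and equals $1$ near $[-3/2,3/2]$. Put
$$\chi=\sum_{k\ \rm light}\chi_k,\qquad b_k=2\nabla\chi_k\cdot\nabla V+V\Delta\chi_k.$$
The Caccioppoli inequality for nonnegative subharmonic functions and (2.3) give $\|b_k\|_{L^2(\mathbb C)}\le CV_k/\sigma_k$.

*Step 3. The two half-planes.* Let $u=\max(\log|f|,-T)$, where $T$ will be chosen large. Near each real point, either $\chi\equiv1$ or $V$ vanishes on $\mathbb R$. Thus $(1-\chi)V$ is nonnegative, vanishes on $\mathbb R$, and is smooth up to $\mathbb R$ from each side.

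In each half-plane, $u$ is subharmonic and is majorized by the Poisson integral of its boundary values. Green's formula yields
$$2\pi u(z_0)+\sum_{k\ \rm light}\iint u\,b_k\ \le\ 2\pi\sum_\pm\int(1-\chi)u_\pm\,d\omega_\pm.\tag{2.6}$$

*Step 4. Light indices.* Fix a light $k$ and decompose $f=f^0+f^1$ on $Q_k$ by Lemma 1. By (2.2),
$$\|f^1_\pm\|_p^p\le C\eta^pN\sigma_k.$$
The estimate $|f^1(x+iy)|\le C\|f^1_\pm\|_p|y|^{-1/p}$ and the condition $p>1$ imply that the root mean square of $f^1$ over $D_k$ is at most $C(N)\eta$.

By (2.2), $|f_+|\ge e^{-CN}$ on half of $D_k\cap\mathbb R$. For large $n$, the function $u_k=\log|f^0|$ therefore satisfies $\sup_{D_k}u_k\ge-CN$. It is subharmonic in $10D_k$ by Lemma 2.

For large $n$ and every $x\in Q_k$, Poisson majorization bounds the mean of $|f^0|^p$ over $10D_k$ by $C(1+\mathcal M\Upsilon(x))$. Hence
$$\sup_{5D_k}u_k\le C+\log\Big(1+\inf_{Q_k}\mathcal M\Upsilon\Big)\le C\log N.\tag{2.7}$$
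These two bounds and subharmonic compactness show that the mean of $|u_k|^4$ over $D_k$ is at most $C(N)$. Since
$$|u-u_k|\le e^T|f^1|+u_k^2/T,$$
we obtain
$$\Big|\iint(u-u_k)b_k\Big|\le C(N)V_k\,(e^T\eta+1/T).$$

Now $\Delta(\chi_kV)=b_k+2\pi\chi_k\omega$. Test the inequality $\Delta u_k\ge c_0\mu$ against the continuous nonnegative function $\chi_kV$; this is justified by mollifying $u_k$. We get
$$c_0\int\chi_kV\,d\mu\le\iint u\,b_k+2\pi\sup_{D_k}u_k\int\chi_k\,d\omega+C(N)V_k(e^T\eta+1/T).\tag{2.8}$$

*Step 5. Summation.* Sum (2.8) over light $k$ and use (2.5) and (2.6). Since $\chi V=V$ on $\mathbb R$,
$$c_0\int V\,d\mu+2\pi u(z_0)\le S+C(N)(e^T\eta+1/T),$$
where $S$ collects the integrals with respect to harmonic measure.

On $E\cap I$, the light terms contribute at most $C\omega(E)\log N$, by (2.7). There $1-\chi$ is the sum of the bad $\chi_k$. By (2.2), (2.4) and Jensen's inequality, each bad index contributes at most $C\omega(D_k)\log N$. These contributions also sum to at most $C\omega(E)\log N$.

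On $\mathbb R\setminus I$, the measure $\omega$ is dominated by the harmonic measure for $E=\varnothing$. Its density is at most $C|x|^{-1}(x^2-1)^{-1/2}$. The integrands are bounded above by a constant times
$$1+\log^+|f_+|+\log^+|f_-|+\log(1+\mathcal M\Upsilon),$$
which is bounded in $L^3(\nu)$. Hölder's inequality bounds this contribution by $C$.

Thus $S\le C+C\omega(E)\log N$, while $u(z_0)\ge-C$. Choose first $T$ and then $n$ large. This proves (2.1). ∎

**Lemma 5.** *Suppose $\mu$ satisfies (c). In a nondegenerate test sequence whose measures are images of $\mu$ under increasing affine maps, every point is regular.*

*Proof.* Conditions (C1) and (C2) hold for all $\mu_n$ with the same constants. Iterating (C1) around an atom of $\mu_\infty$ would put that point in $Z$. It remains to prove that $Z$ is empty.

Suppose $0\in Z$, and take $I=(-1,1)$. Combine (2.1) with (C2), using $M=4C_1$. The sets furnished by Lemma 4 then satisfy
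$$\omega(I,E)\log\frac1\varepsilon\le C_2,\qquad W(I,E)\le C_2,\tag{2.9}$$
with $C_2$ independent of $\varepsilon$, $n$ and $E'$.

We first show that
$$\mu_\infty\big((-\tfrac12,\tfrac12)\setminus Z\big)<\infty.\tag{2.10}$$
Let $S$ be a finite union of compact intervals in this set. There is $s>0$ such that, for large $n$, every interval of length at most $s$ within distance $s$ of $S$ has $\mu_n$-measure less than $\delta$. Hence $\operatorname{dist}(E,S)\ge s$ when $C_1\varepsilon<s$.

Let $g_0$ be the Green function for $E=\varnothing$, and let $\omega$ be harmonic measure in $\Omega$ at $z_I$. For $x\in S$,
$$g_\Omega(x,z_I)=g_0(x,z_I)-\int_Eg_0(x,t)\,d\omega(t)\ge c-C(s)\omega(I,E),$$
where $c>0$ is absolute. For small $\varepsilon$ the right side is at least $c/2$, by (2.9). It follows that $\mu_\infty(S)\le2C_2/c$, proving (2.10).

Choose a neighbourhood $O$ of $0$ in $(-\frac12,\frac12)$ with $\mu_\infty(O\setminus Z)<1$. Take $\Lambda$ from (C1) for $\delta=1$. If $x\in Z$ and $[x-t,x+t]\subset O$, then the set
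$$\{y:\ t/(2\Lambda)\le|y-x|\le t/2\}$$
has $\mu_n$-measure at least $1$ for large $n$. It must therefore contain a point $x'\in Z$.

Replace $[x-t,x+t]$ by the two intervals of radius $t/(8\Lambda)$ centred at $x$ and $x'$, and repeat. We obtain a Cantor set $Z'\subset Z$ of length zero. It has positive capacity, because the measure giving mass $2^{-j}$ to each interval of generation $j$ has finite logarithmic energy.

Use a sufficiently late generation as $E'$ in Lemma 4. It is heavy for large $n$, since its intervals are centred in $Z$. As $E\supset Z'$, the numbers $\omega(I,E)$ have a positive lower bound independent of $\varepsilon$. This contradicts (2.9). ∎

For a locally integrable vector function $\varphi$ and an interval $Q$ with halves $Q',Q''$, put
$$d_Q(\varphi)=\min\Big\{|\varphi-\varphi_Q|_Q,\ \max\big(|\varphi_{Q'}|,|\varphi_{Q''}|\big)\Big\}.$$
Thus $d_Q(\varphi)$ is small if either the mean oscillation is small or both half-means are small.

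**Lemma 6.** *Let $w\in A_q$ and $\varphi\in L^q_r(w)$. If $d_Q(\varphi)\le\Gamma(x)$ for all dyadic $Q$ and $x\in Q$, then*
$$\|\varphi\|_{L^q(w)}\le C(q,w)\|\Gamma\|_{L^q(w)}.$$

*Proof.* Let $\varphi^*(x)=\sup_{Q\ni x}|\varphi_Q|$, over dyadic intervals. Then $|\varphi|\le\varphi^*$ a.e. and $\varphi^*\in L^q(w)$.

Let $Q'$ be a maximal dyadic interval with $|\varphi_{Q'}|>t$, and let $Q$ be its parent. Suppose $\Gamma\le\gamma t$ somewhere on $Q'$, where $\gamma<1$. The second expression in $d_Q$ exceeds $t$, so $|\varphi-\varphi_Q|_Q\le\gamma t$. Also $|\varphi_Q|\le t$. The weak type inequality gives
$$|Q'\cap\{\varphi^*>2t\}|\le2\gamma|Q'|.$$
Consequently,
$$w\{\varphi^*>2t,\ \Gamma\le\gamma t\}\le C\gamma^a\,w\{\varphi^*>t\}.$$
Choose $\gamma$ small and integrate against $t^{q-1}dt$. ∎

**Lemma 7.** *If (a) holds, then for fixed $0<c<C$ the operators $T_{e^{i\psi}}$ with $c\,d\mu\le d\psi\le C\,d\mu$ are uniformly bounded below on $H^2$.*

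*Proof.* Suppose $G_n=e^{i\psi_n}$ are such symbols, $\|\varphi_n\|_2=1$, and $T_{G_n}\varphi_n\to0$. We may assume that $G_n\to G$ locally uniformly and that $\varphi_n$ converges weakly. The weak limit is in $\ker T_G$, so it is zero. Hence $y_n=P_-G_n\varphi_n$ also tends weakly to zero.

For $\chi\in C_c(\mathbb R)$, the Hankel operators $P_-\chi P_+$ and $P_+\chi\bar GP_-$ are compact. Therefore, in $L^2$,
$$\chi\varphi_n=P_+\chi\varphi_n+o(1)=P_+\chi\bar Gy_n+o(1)=o(1).$$

Passing to a subsequence, we can choose radii $R_1<R_1'<R_2<\cdots$ such that $\varphi_n$ has norm at most $1/n$ outside $S_n=\{R_n\le|x|\le R_n'\}$. We can also require $\mu\{R_n'<|x|<R_{n+1}\}\ge1$.

Define $d\psi=d\psi_1$ on $[-R_1',R_1']$ and $d\psi=d\psi_n$ on $S_n$. On each intervening set, choose a constant density $d\psi/d\mu\in[c,c+2\pi]$ so that $e^{i(\psi-\psi_{n+1})}$ takes the same value on both components of $S_{n+1}$. Then $e^{i\psi}$ has rate $\mu$ and $T_{e^{i\psi}}\varphi_n\to0$, contrary to (a). ∎

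**Proof of Theorem 1.** The implication (b)$\Rightarrow$(a) is immediate.

*(c)$\Rightarrow$(b).* Choose $1<p<\min(2,q)$ with $w\in A_{q/p}$. We claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$d_Q(f_+)\le\varepsilon\,\mathcal M_p(|f_+|+|f_-|)(x)+C_\varepsilon\,\mathcal M_ph(x)\tag{2.11}$$
for all $f\in\mathcal H^p$, all intervals $Q$, and all $x\in Q$.

Otherwise, take a counterexample with $C_\varepsilon=n$ for every $n$. Rescale its interval to $[0,1]$ and normalize the first maximal function to equal $1$ at $x_n$. Then $d_{[0,1]}(f_{n,+})>\varepsilon$ and $\mathcal M_ph_n(x_n)\le2/n$. We have obtained a test sequence with uniformly bounded means.

If this sequence is degenerate, both half-means tend to zero. If it is nondegenerate, Lemmas 5 and 3 show that the mean oscillation tends to zero along a subsequence. Either conclusion is a contradiction, so (2.11) holds.

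Now take $f_+$ in the dense subspace $H^2_r\cap H^q_r(w)$ and put $f_-=P_-Uf_+$. By Lemma 6 and the boundedness of $\mathcal M_p$ on $L^q(w)$,
$$\|f_+\|\le C\varepsilon(\|f_+\|+\|f_-\|)+CC_\varepsilon\|T_Uf_+\|.$$
Since $\|f_-\|\le C\|f_+\|$, a small $\varepsilon$ gives (b).

*(a)$\Rightarrow$(C1).* Suppose (C1) fails for some $\delta$. Subdividing longer and longer annuli, we find intervals $Q_n$ with
$$\mu(Q_n)\ge\delta,\qquad \mu(4^nQ_n\setminus Q_n)\to0.$$
Take $d\psi_n=d\mu$ outside $Q_n$. On $Q_n$, choose a constant density in $[1,1+2\pi/\delta]$ so that the increment of $\psi_n$ is $\pi$ modulo $2\pi$.

Rescale $2^nQ_n$ to $[-1,1]$. After multiplication by unimodular constants, the symbols converge a.e. to $\operatorname{sign}x$. The corresponding operators converge strongly to $T_{\rm sign}$. This operator is self-adjoint with spectrum $[-1,1]$, so it is not bounded below. This contradicts Lemma 7.

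*(a)$\Rightarrow$(C2).* Suppose (C2) fails for some $\delta,M$. Put $L=\log(|I|/|E|)$. There are pairs $(I,E)$ for which $ML\,\omega(I,E)-W(I,E)$ is arbitrarily large. Rescale $I$ to $(-1,1)$ and define
$$u(z)=\frac L2\,\omega_\Omega(z,E)-\frac1{2M}\int g_\Omega(z,x)\,d\mu(x).$$
Then $u(z_I)$ is arbitrarily large. Let $F=e^{u+iv}$ be analytic in $\mathbb C_+$. It is bounded, with $|F|^2\le e^L$ on $E$ and $|F|\le1$ on $\mathbb R\setminus(I\cup E)$.

Near a component $J$ of $I\setminus E$, the function $u$ is the sum of $(2M)^{-1}\int_J\log|z-x|\,d\mu(x)$ and an even harmonic function. Thus $-2\,dv=(\pi/M)\,d\mu$ on $J$.

Choose $d\psi=(\pi/M)\,d\mu$ outside $E$. Each component of $E$ between two consecutive gaps has measure at least $\delta$. On it we can choose a density in $[\pi/M,\pi/M+2\pi/\delta]$ that matches the phases modulo $2\pi$. This gives
$$e^{i\psi}F=\bar F\quad\text{a.e. on }I\setminus E.$$

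The function $k(z)=(1+\sqrt{1-z^2})^{-1}$ belongs to $H^2$, is bounded by $1$, and is real on $I$. For $\varphi=Fk$ we have $P_+\bar\varphi=0$, and therefore
$$\|T_{e^{i\psi}}\varphi\|_2^2\le\|e^{i\psi}\varphi-\bar\varphi\|_2^2\le4\big(|E|e^L+\|k\|_2^2\big)=8+4\|k\|_2^2.$$
On the other hand, $\|\varphi\|_2\ge c|\varphi(z_I)|$ is arbitrarily large. This again contradicts Lemma 7. ∎

## 3. Whirls with one-sided doubling

**Definition.** A measure is *one-sided doubling* on an interval $O$ if there is $D$ such that $\mu(Q)\le D\mu(Q^+)$ whenever $Q,Q^+\subset O$ are adjacent intervals of equal length and $Q^+$ lies to the right of $Q$. We also allow the same condition with left and right interchanged.

Doubling measures and measures with monotone densities have this property. No smoothness or growth restriction is imposed.

**Theorem 2.** *Let $\mu$ be one-sided doubling on a neighbourhood of $+\infty$ and on a neighbourhood of $-\infty$. Let $U$ be an $r\times r$ symbol of rate $\mu$. Then $T_U\in\Phi_+(H^2_r)$ if and only if, for some $\Lambda>1$,*
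$$\liminf_{R\to\infty}\Big(\mu\{R\le|x|\le\Lambda R\}+\big|\det\big(U(R)+U(-R)\big)\big|\Big)>0.\tag{3.1}$$
*In that case $T_U$ is left invertible.*

**Corollary 1.** *Let $\psi$ be continuous, increasing and unbounded, and convex or concave near each of $\pm\infty$. Put $a(R)=\psi(R)-\psi(-R)$. Then $T_{e^{i\psi}}\in\Phi_+(H^2)$ if and only if, for some $\Lambda>1$,*
$$\liminf_{R\to\infty}\Big(a(\Lambda R)-a(R)+\Big|\cos\frac{a(R)}2\Big|\Big)>0.$$

This is Theorem 2 with $d\mu=d\psi$. For example, the condition holds if $\liminf Ra'(R)>0$ and fails if $Ra'(R)\to0$.

**Corollary 2.** *For a measure as in Theorem 2, the assertions of Theorem 1 hold if and only if $\liminf_{R\to\infty}\mu\{R\le|x|\le\Lambda R\}>0$ for some $\Lambda$.*

Indeed, this condition follows from (C1), and it implies (a) by Theorem 2.

The weighted part of Theorem 1 gives a converse to Theorem A. Here $\tilde v$ denotes the conjugate function.

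**Corollary 3.** *Let $G$ be a scalar function with $G,1/G\in L^\infty$ and*
$$\arg G=u+\tilde v+\psi,\qquad \|u\|_\infty<\pi/2,\quad v\in L^\infty.$$
*If $\psi$ is continuous and increasing and $d\psi$ satisfies (c), then $T_G$ is left invertible on $H^2$.*

*Proof.* Dividing by an invertible outer function changes only $v$ and an additive constant, so assume $|G|=1$. By the Helson–Szegő theorem [Ga, Chapters IV and VI], $e^{i(u+\tilde v)}=\bar k/k$ with $k$ outer and $w=|k|^2\in A_2$. Multiplication by $k$ maps $H^2(w)$ onto $H^2$, and multiplication by $\bar k$ does the same for the lower half-plane. Part (b) gives
$$\|f_+\|_{L^2(w)}\le C\|e^{i\psi}f_+-f_-\|_{L^2(w)},\qquad f_\pm\in P_\pm L^2(w).$$
This is the required estimate for $kf_+$ and $\bar kf_-$. ∎

**Example.** Let $S$ be the union of the intervals $[j,j+1]$ over nonnegative integers $j$ whose base-four digits are all $0$ or $1$. Let $\mu$ be Lebesgue measure on $S\cup(-S)$. For $x$ in its support,
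$$\mu[x-s,x+s]\asymp\min(s,\sqrt s),$$
so (C1) holds.

Take $I=(-4^n/2,4^n/2)$ and $E=I\cap\operatorname{supp}\mu$, with $n$ large. Then $W(I,E)=0$ and $|E|/|I|=2^{1-n}$. After rescaling $I$, the normalized restrictions of $\mu$ to $E$ have uniformly bounded logarithmic potentials. The rescaled sets also stay away from the ends of $I$. Hence $\omega(I,E)\ge c>0$, and (C2) fails.

Thus there is an increasing Lipschitz function $\psi$, with $|\psi(x)-\psi(0)|\asymp\sqrt{|x|}$ at infinity, that satisfies (C1) although $T_{e^{i\psi}}\notin\Phi_+$.

The matrix hypothesis in Theorems 1 and 2 cannot be replaced by a hypothesis on the determinant. If $\psi$ is a Lipschitz argument failing the condition of Corollary 1, then $\operatorname{diag}(e^{ix},e^{i\psi})$ has determinant of rate $dx$, but its Toeplitz operator is not in $\Phi_+$.

For the proof of Theorem 2 we need a substitute for Lemma 5.

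**Lemma 8.** *Suppose that, in a nondegenerate test sequence, the measures $\mu_n$ are one-sided doubling on an open interval $O$ with a common constant $D$. Then every point of $O$ is regular.*

*Proof.* We treat the case $\mu_n(Q)\le D\mu_n(Q^+)$; the other is symmetric. Doubling an interval to the right multiplies its measure by at least $1+1/D$. Thus $\mu_\infty$ has no atoms in $O$. Moreover, if $x_0\in Z\cap O$, then all points of $O$ to its right belong to $Z$.

Suppose such an $x_0$ exists. After rescaling, we may assume that $[-2,2]\subset Z\cap O$. Apply Lemma 4 with $I=(-1,1)$ and $E'$ an interval of length $\varepsilon$ centred at $-1/2$.

Let $(a,b)$ be a component of $(-\frac12,\frac12)\setminus E$, and let $[a',a]$ be the adjacent component of $E$. Call the gap *long* if $b-a\ge\varepsilon^{-1/2}(a-a')$. The other gaps have total length at most $C\varepsilon^{1/2}$. Hence the long gaps have total length at least $1/2$.

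For a long gap, put $t=(b-a')/4$. Repeated doubling, followed by two translations to the right, gives
$$\mu_n[a'+2t,a'+3t]\ge c\varepsilon^{-s},\qquad s=\tfrac12\log_2(1+1/D).$$
This interval is at distance at least $t$ from $\partial\Omega$. Harnack's inequality and $g_\Omega\ge g_{\mathbb C_+}$ show that $g_\Omega(x,z_I)\ge ct$ on it. Summing over long gaps gives $W(I,E)\ge c\varepsilon^{-s}$. This contradicts (2.1) for small $\varepsilon$. ∎

**Proof of Theorem 2.** Suppose (3.1) fails for every $\Lambda$. Choose $R_n\to\infty$ such that both terms, with $\Lambda=n$, tend to zero. A subsequence of $U(\sqrt nR_nx)$ converges a.e. to a symbol equal to constant unitary matrices $U_\pm$ on the two half-lines. Since $\det(U_++U_-)=0$, there is a vector $e\ne0$ with $U_+e=-U_-e$. The limit operator maps $\varphi e$ to $(T_{\rm sign}\varphi)U_+e$. It is not bounded below, so neither is $T_U$.

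Conversely, assume (3.1). Take $p=4/3$, $f_+\in H^2_r$ and $f_-=P_-Uf_+$. We estimate $d_Q(f_+)$ separately for intervals far from and near the origin.

*Intervals far from the origin.* For each $\varepsilon>0$ there are $\kappa\in(0,1)$ and $C_\varepsilon$ such that (2.11) holds whenever $|Q|\le\kappa\operatorname{dist}(Q,0)$.

To see this, repeat the proof of (2.11) with counterexamples $Q_n$ for $\kappa=1/n$. Along a subsequence, either $\operatorname{dist}(Q_n,0)\to\infty$, or these distances are bounded and $|Q_n|\to0$. In the first case Lemma 8 replaces Lemma 5. In the second, the rescaled measures tend locally to zero. In both cases a nondegenerate sequence has only regular points, as required.

*Intervals near the origin.* For a small $\gamma\in(0,1/2)$, to be fixed below, put
$$w_\gamma(x)=\min(|x|,|x|^{-1})^\gamma,\qquad \mathcal S\varphi(R)=\Big(\frac1R\int|\varphi(x)|^2w_\gamma(x/R)\,dx\Big)^{1/2}.$$
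The function $\mathcal S\varphi$ is decreasing, and $\int_0^\infty(\mathcal S\varphi)^2dR=(2/\gamma)\|\varphi\|_2^2$. We claim that for each $\varepsilon'>0$ there is $C$ such that
$$\frac1R\Big|\int_Jf_+\Big|\le\varepsilon'\,\mathcal S(|f_+|+|f_-|)(R)+C\,\mathcal Sh(R)\tag{3.2}$$
for all $R>0$ and all intervals $J\subset[-R,R]$.

Otherwise, rescaling by numbers $R_n$ and normalizing gives a sequence with $f_{n,\pm}$ bounded and $h_n\to0$ in $L^2(w_\gamma)$. By Hölder's inequality it is a test sequence. It is nondegenerate, because the integrals on the left do not tend to zero. Its limit satisfies $f_{\infty,\pm}\in P_\pm L^2_r(w_\gamma)$.

If $R_n$ is bounded, every point is regular. If $R_n\to\infty$, every point except possibly $0$ is regular, by Lemma 8. In either case $\log|f_\infty|$ is subharmonic on $\mathbb C\setminus\{0\}$.

Multiplication by $(z/(z\pm i)^2)^{\gamma/2}$ puts $f_\infty$ in $H^2(\mathbb C_\pm)$. Taking means over discs of radius $|z|/2$, we obtain
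$$\log|f_\infty(z)|\le C-\tfrac12\log|z|+\tfrac\gamma2\big|\log|z|\big|.\tag{3.3}$$
If $R_n$ is bounded, subharmonicity holds at $0$ too, and (3.3) contradicts the maximum principle. So we may assume $R_n\to\infty$.

The circular mean of $\log|f_\infty|$ is convex in $\log|z|$. By (3.3), its slopes lie between $-\frac12-\frac\gamma2$ and $-\frac12+\frac\gamma2$. Lemma 2 therefore gives
$$c_0\,\mu_\infty(\mathbb R\setminus\{0\})\le2\pi\gamma.$$
For small $\gamma$, condition (3.1) now shows that the spectrum of $X=U_\infty(-1)^{-1}U_\infty(1)$ stays a fixed distance from $-1$. On the two half-lines, the symbol
$$\widehat U=X^{-1/2}U_\infty(-1)^{-1}U_\infty$$
is within $C\gamma$ of $X^{\pm1/2}$, where principal square roots are used. Thus $\operatorname{Re}\widehat U\ge b\mathbf 1$, with $b>0$ independent of small $\gamma$ and of the sequence. In particular, $\|\mathbf 1-b\widehat U\|_\infty\le\sqrt{1-b^2}$.

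Interpolation with change of measure shows that the norm of $P_+$ on $L^2_r(w_\gamma)$ tends to $1$ as $\gamma\to0$. Fix $\gamma$ so small that this norm is less than $(1-b^2)^{-1/2}$. The identity
$$f_{\infty,+}=P_+\big((\mathbf 1-b\widehat U)f_{\infty,+}\big)$$
forces $f_{\infty,+}=0$. This contradiction proves (3.2).

If $|Q|>\kappa\operatorname{dist}(Q,0)$, then $Q\subset[-R,R]$ for some $R\le2|Q|/\kappa$. Apply (3.2) to both halves of $Q$, with $\varepsilon'=\varepsilon\kappa/4$. Since $\mathcal S$ is decreasing, for $x\in Q$ we get
$$d_Q(f_+)\le\varepsilon\,\mathcal S(|f_+|+|f_-|)(|x|)+C_\varepsilon\,\mathcal Sh(|x|).$$
Together with the estimate for distant intervals and Lemma 6, this gives
$$\|f_+\|_2\le C\varepsilon\|f_+\|_2+C_\varepsilon'\|T_Uf_+\|_2.$$
Choosing $\varepsilon$ small completes the proof. ∎

## 4. Some related questions

Theorem 1 describes all rates that guarantee semi-Fredholmness. When (c) fails, some symbols of rate $\mu$ may still give semi-Fredholm operators. Theorem 2 identifies them only for one-sided doubling rates.

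**Problem 1.** Describe these symbols for the measure in the example of §3. The answer must take into account their increments modulo $2\pi$.

**Problem 2.** Can (C2) be expressed by sums over intervals, without Green functions?

**Problem 3.** Find an analogue of Theorem 1 for matrix measures $dA$ whose eigenvalues are not comparable. Such a result might help to compute the least controllability time considered in [Y].
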